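# Exact Bounds on the Induced Action in Simplicial Gravity

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The action induced by a $D$-component scalar field on a two-dimensional Regge lattice is studied to all orders in the weak field. On any closed triangulated surface it has at most one stationary point up to scale, which is then its absolute minimum. This point exists if and only if every independent set of $k\ge1$ vertices has at least $k+2$ neighbors. On the regular periodic lattice the induced action lies between two multiples of a single positive local action, uniformly in the volume. As an application, the lattice Liouville coefficient is computed and found to be $+D/(24\sqrt3)$, in place of the continuum value $-D/96\pi$. In the full quantum theory the mean square deficit angle is shown to be $O(1/D)$.

# 1 Introduction

In two dimensions the gravitational action induced by massless matter is known exactly, and it offers a natural test of Regge's lattice formulation [1]. For a metric $e^{\varphi}\delta_{\mu\nu}$ on a torus of fixed area, $D$ scalar fields give [2]

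$$I_{cont}=-\frac{D}{96\pi}\int d^2x\,(\partial\varphi)^2 . \tag{1.1}$$

The negative sign is the origin of the instability expected at large $D$. It also underlies the theorem of Osgood, Phillips and Sarnak [3], according to which constant curvature *maximizes* the determinant of the Laplacian in a conformal class.

Hamber and Liu [4] derived the Feynman rules for scalars on a Regge lattice and wrote down the one-loop integrals. They obtained Eq. (1.1) after replacing the integrands by their continuum forms, and left the complete lattice evaluation open. Since then lattice determinants have been computed for isoradial graphs [5], and expanded asymptotically for smoothly varying weights [6] and for flat surfaces with conical points [7]. David and Scott [8] recovered the expected central charge from the second-order response to two distant deformations. Closest to the present work, Hafemann and Vertman [9] showed that metrics of constant curvature are stationary points of the lattice determinant for complete graphs and certain symmetric triangulations. Their numerical results suggest that these points are minima, contrary to the continuum.

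Here we settle the extremal problem for every closed triangulation, and determine the size of the induced action on the regular lattice for arbitrary edge lengths. The starting point is the geodesic convexity of logarithms of determinants. This is familiar from invariant theory [10] and from the Brascamp–Lieb inequalities [11,12], where extremals are characterized by a self-consistency equation and by conditions on all linear subspaces (see also [13]). What is added here is the reduction to edge lengths, a criterion involving only the graph, and bounds which do not deteriorate with the volume.

Section 2 fixes the action and the variables. Section 3 treats a general triangulation. In Section 4 the results are applied to the regular lattice, first to the conformal mode and then to the integral over edge lengths. Section 5 summarizes the results and their limitations.

# 2 The Discretized Theory

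The lattice is a simplicial triangulation of a closed connected surface, with $N_0$ vertices, $N_1$ edges and $N_2$ triangles. A Regge metric is a set of edge lengths $l_e$ obeying the strict triangle inequalities.

## 2.1 Gravitational and Scalar Action

At fixed topology the gravitational action is

$$I_g=\lambda\sum_t A_t+4a\sum_h\frac{\delta_h^2}{A_h},\qquad \lambda>0,\quad a\ge0 . \tag{2.1}$$

Here $A_t$ is the area of the triangle $t$, $\delta_h$ is the deficit angle at the vertex $h$, and $A_h$ is one third of the area of the triangles meeting there. This action will be needed only in Section 4.2.

The scalar field lives on the vertices and is interpolated linearly. For each component

$$I=\tfrac12\sum_t A_t\,|\nabla\phi|^2=\tfrac12\sum_{e=ij}c_e(\phi_i-\phi_j)^2\equiv\tfrac12\,\phi\cdot\Delta\phi ,\qquad c_e=\tfrac12(\cot\alpha_e+\cot\alpha_e') , \tag{2.2}$$

where $\alpha_e$ and $\alpha'_e$ are the angles opposite to $e$. Up to normalization this is the Voronoi action of [14,4]. Some $c_e$ may be negative. Nevertheless $\Delta$ is positive definite on the space $H$ of fields modulo constants, whose dimension is $n=N_0-1$.

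We use the measure $\prod_i d\phi_i$ of [4], with the field held fixed at one vertex. The exact induced action is then

$$I_{eff}=\frac D2\,\Gamma ,\qquad \Gamma=\log{\det}'\Delta , \tag{2.3}$$

where the prime denotes the removal of one row and column. The one-component correlation $r_e=\langle(\phi_i-\phi_j)^2\rangle>0$ is the effective resistance across the edge $e=ij$.

## 2.2 Triangle Shapes

The action (2.2) depends only on the shapes of the triangles. It therefore makes sense when each shape is chosen independently, whether or not the choices come from a common set of edge lengths. We call this larger set of configurations *shape space*. A Regge metric is determined by its shapes up to an overall scale.

Take any point of shape space as background, draw each triangle in its own Euclidean plane, and put $\xi_t=\sqrt{A_t}\,\nabla\phi$. This defines an injective map $B:H\to\mathbb R^{2N_2}$, with $\Delta=B^TB$. If the triangle $t$ is given a new metric $g_t$, its contribution $|\xi_t|^2$ becomes $\xi_t\cdot e^{S_t}\xi_t$, where

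$$e^{S_t}=\sqrt{\det g_t}\;g_t^{-1} . \tag{2.4}$$

The matrix $S_t$ is symmetric and traceless. We write its eigenvalues as $\pm s_t$, with $s_t\ge0$. The block diagonal matrices $S=\oplus_t S_t$ are global coordinates on shape space, and

$$\Gamma(S)-\Gamma(0)=\log\det\,(Pe^SP)\big|_{{\rm Ran}\,P},\qquad P=B(B^TB)^{-1}B^T . \tag{2.5}$$

The orthogonal projector $P$ is the propagator of $\xi$. Let $P_t$ be its $2\times2$ diagonal blocks, and set $Q=1-P$. The difference of $\phi$ along an edge of $t$, with edge vector $\vec e$, is $\vec e\cdot\xi_t/\sqrt{A_t}$. Hence

$$r_e=\vec e\cdot P_t\,\vec e\,/A_t . \tag{2.6}$$

The term of first order in Eq. (2.5) is the tadpole, ${\rm Tr}\,PS=\sum_t{\rm tr}\,P_tS_t$.

# 3 The Induced Action to All Orders

Choose the two rows of $B$ belonging to $t$ along the eigenvectors of $S_t$, and assign them the weights $\pm s_t$. The Cauchy–Binet formula gives

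$$e^{\Gamma(\tau S)}=\sum_{\mathcal B}(\det B_{\mathcal B})^2\,e^{\tau\sigma(\mathcal B)} . \tag{3.1}$$

The sum runs over all bases $\mathcal B$, that is, sets of $n$ independent rows, and $\sigma(\mathcal B)$ is the total weight. Three facts follow at once:

- $\Gamma(\tau S)$ is convex in $\tau$.
- Its slope as $\tau\to\infty$ is the largest weight of a basis.
- Replacing one block $S_t$ by zero changes $\Gamma(S)$ by at most $s_t$.

## 3.1 A Local Lower Bound

Let $G=(e^S+z)^{-1}$, with $z>0$. Block inversion gives, on the range of $P$,

$$(Pe^SP+z)^{-1}=PGP-PGQ\,(QGQ)^{-1}QGP .$$

We insert this in $\log x=\int_0^\infty dz\,[(1+z)^{-1}-(x+z)^{-1}]$ and take the trace. Since $G\le1/z$, one has $(QGQ)^{-1}\ge z$, and so

$$\begin{aligned}\Gamma(S)-\Gamma(0)-{\rm Tr}\,PS&=\int_0^\infty dz\;{\rm Tr}\big[PGQ\,(QGQ)^{-1}QGP\big]\\&\ge\int_0^\infty dz\;z\,\|QGP\|^2 ,\end{aligned} \tag{3.2}$$

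where $\|M\|^2={\rm Tr}\,M^TM$.

Although $P$ and $Q$ are non-local, their ranges contain local vectors. For a vertex $i$, let $u_i$ be the image under $B$ of the field equal to one at $i$ and zero elsewhere. It is supported on the triangles containing $i$, and in each of them it is normal to the side opposite to $i$.

For an oriented edge $e$ shared by $t$ and $t'$, let $v_e$ have components $\vec e/\sqrt{A_t}$ on $t$ and $-\vec e/\sqrt{A_{t'}}$ on $t'$. The difference of a field along $e$ is the same from either side, so $v_e$ is in the range of $Q$.

If $e$ is opposite to $i$ in $t$, the supports of $u_i$ and $v_e$ have only $t$ in common. Thus

$$v_e\cdot G\,u_i\;\propto\;\hat e\cdot G_t\,\hat n , \tag{3.3}$$

with a non-zero coefficient, where $\hat e$ and $\hat n$ are the unit tangent and normal to $e$. If $QGP=0$, all three normals of each triangle are eigenvectors of $G_t$, which forces $S_t=0$. We conclude that, for any background,

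$$\Gamma(S)>\Gamma(0)+{\rm Tr}\,PS\qquad(S\ne0) . \tag{3.4}$$

For an equilateral background the argument can be made quantitative. Let $q$ be the largest coordination number, and rescale $u_i$ and $v_e$ so that their non-zero blocks are unit vectors. The three unit normals of an equilateral triangle satisfy $\sum\hat n\hat n^T=\frac32$, and so do its tangents. It follows that

$$\Big|\sum_i b_iu_i\Big|^2\le\frac{3q}2\sum_i b_i^2,\qquad \Big|\sum_e b_ev_e\Big|^2\le3\sum_e b_e^2 ,$$

and therefore $\sum_{e,i}(v_e\cdot Gu_i)^2\le\frac{9q}{2}\|QGP\|^2$.

Let $\gamma_t$ be half the difference of the eigenvalues of $G_t$. Then $\hat e\cdot G_t\hat n=\pm\gamma_t\sin2\vartheta$, where $\vartheta$ is the angle between $\hat n$ and an eigenvector. The three values of $\sin^22\vartheta$ add up to $\frac32$. Keeping only the pairs of Eq. (3.3), one obtains

$$\|QGP\|^2\ge\frac1{3q}\sum_t\gamma_t^2 .$$

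The remaining integral is elementary:

$$\int_0^\infty dz\;\frac z4\Big(\frac1{e^{-s}+z}-\frac1{e^{s}+z}\Big)^2=\tfrac12\,w(s),\qquad w(s)\equiv s\coth s-1 . \tag{3.5}$$

Thus on every triangulation, with $S$ measured from the equilateral metric,

$$\Gamma(S)-\Gamma(0)\;\ge\;{\rm Tr}\,PS+\frac{W}{6q},\qquad W\equiv\sum_t w(s_t) . \tag{3.6}$$

The function $w$ is increasing. It satisfies $w(s)\ge s-1$ and $\frac14\min(s^2,s)\le w(s)\le\min(s^2,s)$.

## 3.2 Stationary Points

Regge metrics form only a subset of shape space, so Eq. (3.4) does not by itself say anything about stationary points with respect to the edge lengths. The gap is closed by varying the lengths in the particular direction $\delta l_e^2=r_e$.

By Eq. (2.6) this variation is $\delta g_t=P_t/A_t$. To first order Eq. (2.4) then gives $S_t=-\hat P_t/A_t$, where $\hat P_t$ is the traceless part of $P_t$. Consequently

$$\delta\Gamma=-\sum_t\frac{{\rm tr}\,\hat P_t^2}{A_t} . \tag{3.7}$$

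A Regge metric is therefore stationary if and only if every $P_t$ is a multiple of the identity. By Eq. (2.6) and the connectedness of the surface, this is the condition

$$r_e={\rm const}\times l_e^2\qquad\text{for all edges.} \tag{3.8}$$

When it holds, the tadpole vanishes for every $S$. By Eq. (3.4) the metric is then the unique absolute minimum of $\Gamma$ in the whole of shape space.

Conversely, suppose that $\Gamma$ attains its minimum somewhere in shape space, and take that point as background. Again all $\hat P_t$ vanish. By Eq. (2.6) each triangle is then similar to the one with sides $\sqrt{r_e}$. The minimizing shapes thus fit together automatically, and come from the Regge metric $l_e^2=r_e$.

## 3.3 Existence of the Minimum

A set $X$ of vertices is *independent* if no two of its members are joined by an edge. Let $\partial X$ be the set of their neighbors. We now show that a stationary point exists precisely when

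$$|\partial X|\ge|X|+2\qquad\text{for every non-empty independent set }X . \tag{3.9}$$

Suppose first that a stationary point exists, and take it as background. Then $\Gamma(S)-\Gamma(0)$ has a positive minimum on the sphere $\|S\|=1$. By convexity, $\Gamma\to\infty$ as $\|S\|\to\infty$.

Given $X$, assign the length $L$ to the edges ending on $X$ and the length one to all others. These are spikes of the kind studied in [15]. For large $L$ the long edges have $c_e=O(1/L)$, the edges with both ends in $\partial X$ have $c_e=O(L)$, and the rest have $c_e=O(1)$. A spanning tree contains at least $|X|$ edges of the first kind, and at most $|\partial X|-1$ of the second. The matrix-tree theorem gives

$${\det}'\Delta=O\big(L^{|\partial X|-|X|-1}\big) . \tag{3.10}$$

Since the shapes degenerate as $L\to\infty$, the exponent must be positive. This is Eq. (3.9).

For the converse, assume Eq. (3.9), and fix any background and any $S\neq0$. For $\theta>0$, let $H_2(\theta)\subset H$ be the common kernel of the rows of weight greater than $\theta$. Let $H_1(\theta)$ be the common kernel of the rows of weight greater than $-\theta$.

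Build a basis by going through the rows in order of decreasing weight, and keeping each row that is independent of the previous ones. For every $\theta$ this basis has $n-\dim H_2$ rows of weight above $\theta$, which is the largest possible number. It also has $\dim H_1$ rows of weight at most $-\theta$, which is the smallest possible number. It therefore has maximal weight, and

$$\lim_{\tau\to\infty}\frac{\Gamma(\tau S)}{\tau}=\int_0^\infty d\theta\;\big[\,n-\dim H_1(\theta)-\dim H_2(\theta)\,\big] . \tag{3.11}$$

The integrand vanishes for $\theta>\max_t s_t$. For smaller $\theta$, different from all the $s_t$, one has $H_1\subset H_2\ne H$. Moreover each triangle has one of two properties: if $s_t<\theta$ the fields in $H_1$ are constant on it, and if $s_t>\theta$ the fields in $H_2$ have parallel gradients on it. We shall deduce that

$$\dim H_1+\dim H_2\le n-1 . \tag{3.12}$$

This is clear for $H_1=0$, so let $k=\dim H_1\ge1$.

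The difference of $\phi$ along an edge is a linear form on $H$. Call the edge *active* if this form does not vanish on $H_1$, and call a triangle active if it has an active edge. The three edge forms of an active triangle, restricted to $H_2$, are multiples of a single form.

Join the active triangles across active edges into *regions*. On $H_2$, all the edge forms of a region are multiples of one form, which does not vanish on $H_1$. Together these forms span the dual of $H_1$. We can thus select $k$ regions whose forms are independent on $H_1$.

Let $K$ be the graph made of all edges of the selected regions, and let it have $v$ vertices and $m$ connected components. Its edge forms have rank $v-m$ on $H$ and rank $k$ on $H_2$, so

$$n-\dim H_2\ge v-m-k . \tag{3.13}$$

It is enough to show that a component containing $k'$ selected regions has at least $2k'+2$ vertices. Indeed $v\ge2k+2m$ then follows, and the right side of Eq. (3.13) is at least $k+1$.

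Put two vertices of the component in the same *class* when every field in $H_1$ takes equal values on them. Each region meets at least two classes. The difference between two classes met by a region is, on $H_1$, a non-zero multiple of the form of that region. By independence, no closed chain can pass alternately through distinct selected regions and distinct classes.

Call a vertex *solitary* if it is alone in its class, and call the other classes *large*. Every edge of $K$ at a solitary vertex is active. Starting from a triangle of a selected region and turning around the vertex, one finds that all the triangles at that vertex belong to the same region. If there is no large class, the component is therefore the whole lattice and $k'=1$, and the claim reduces to $N_0\ge4$.

Otherwise let there be $u\ge1$ large classes. The selected regions of the component are then of three kinds:

1. There are $k_1$ regions meeting at least two large classes. Since there are no closed chains, $k_1\le u-1$.
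2. Among the rest, there are $k_2$ regions containing at least two solitary vertices.
3. Each of the remaining $k_3$ regions meets exactly one large class $U$ and contains exactly one solitary vertex. All neighbors of that vertex lie in $U$.

The solitary vertices attached in the third way to a given $U$ form an independent set $X_U$, with $\partial X_U\subset U$. By Eq. (3.9) one has $|U|\ge|X_U|+2$, and this also holds when $X_U$ is empty. The large classes thus contain at least $k_3+2u$ vertices, and there are at least $2k_2+k_3$ solitary ones. The total is at least

$$2u+2k_2+2k_3\ge2k'+2 ,$$

which proves Eq. (3.12).

The slope in Eq. (3.11) is now at least $\max_t s_t>0$. In each direction there is therefore a radius at which $\Gamma>\Gamma(0)$, and the same radius serves for nearby directions. By compactness and convexity, $\Gamma>\Gamma(0)$ outside a fixed ball, so $\Gamma$ attains its minimum in shape space. Together with Section 3.2 this gives the main result.

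> *On any closed triangulated surface, $\Gamma$ has at most one stationary Regge metric up to scale. Such a metric is characterized by Eq. (3.8), and is the absolute minimum of $\Gamma$. It exists if and only if Eq. (3.9) holds.*

The criterion is easy to apply. On the sphere, the edges between $X$ and $\partial X$ form a planar bipartite graph, so there are at most $2|X|+2|\partial X|-4$ of them. Hence Eq. (3.9) holds whenever all coordination numbers are at least four.

It also holds on any surface with constant coordination number $q$. A vertex of $\partial X$ has at most $q/2$ neighbors in $X$, which gives $|\partial X|\ge2|X|$, while a single vertex has at least three neighbors.

It fails for a lattice obtained by inserting a new vertex in every triangle of another lattice. The new vertices satisfy $|\partial X|\le|X|$, and by Eq. (3.10) the induced action is unbounded below.

# 4 The Regular Lattice

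By Eq. (3.8) the equilateral metric is the minimum exactly when all its edges have equal resistance. This is the case whenever the graph is edge-transitive. Examples are the tetrahedron, octahedron and icosahedron, and all triangulations by complete graphs. For such lattices $P_t=p\,\mathbb 1$, where $p=n/(2N_2)<\frac12$ because ${\rm Tr}\,P=n$. The tadpole drops out of Eq. (3.6).

There is also a matching upper bound. Replace by zero all the blocks with $s_t>1$, which changes $\Gamma$ by at most the sum of these $s_t$. For the remaining blocks $\log x\le x-1$ bounds Eq. (2.5) by $2p\sum(\cosh s_t-1)\le\sum s_t^2$. Altogether, for arbitrary edge lengths,

$$\frac{W}{6q}\;\le\;\Gamma-\Gamma_0\;\le\;4\,W , \tag{4.1}$$

where $\Gamma_0$ is the equilateral value.

From now on we take the periodic $N\times N$ lattice of squares divided by parallel diagonals, with $N\ge3$. It has $q=6$. It is edge-transitive, since the map $(x,y)\to(-y,x-y)$ permutes the three edge directions. Eq. (4.1) becomes

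$$\frac D{72}\,W\;\le\;I_{eff}-I_{eff}^{0}\;\le\;2D\,W , \tag{4.2}$$

for all $N$. Only a global rescaling leaves the induced action at its minimum. In particular, displacing the vertices within the flat plane costs a positive action, although all deficit angles remain zero. The non-covariant terms in the lattice vacuum polarization therefore do not cancel.

## 4.1 Conformal Anomaly

A conformal factor is introduced on the lattice by the vertex scaling of [16],

$$l_{ij}^2=(l^0_{ij})^2\,e^{(\varphi_i+\varphi_j)/2} . \tag{4.3}$$

Relative to the equilateral shape, Eq. (2.4) gives for each side of a triangle

$$l_e^2=\frac{4A_t}{\sqrt3}\;\hat e\cdot e^{-S_t}\hat e . \tag{4.4}$$

The values of $\log l_e^2$ on two sides thus differ by at most $2s_t$. For equilateral $l^0$ this means $s_t\ge|\varphi_i-\varphi_j|/4$ for each side $ij$ of $t$, and Eq. (4.2) implies

$$I_{eff}-I^0_{eff}\;\ge\;\frac D{108}\sum_{<ij>}w\Big(\frac{|\varphi_i-\varphi_j|}4\Big) . \tag{4.5}$$

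This holds for every $\varphi$ allowed by the triangle inequalities. Its sign is opposite to that of Eq. (1.1).

For smooth $\varphi$ the coefficient can be found exactly. Let $l^0$ be any translation invariant background, with spacing $a_0=1/N$, and let $\varphi_i$ sample a fixed smooth periodic function of arbitrary amplitude.

The two triangles sharing an edge are exchanged by inversion through its midpoint, which reverses the linear part of $\varphi$. The $O(1/N)$ changes of the two cotangents in Eq. (2.2) therefore cancel, and $\delta c_e=O(N^{-2})$. The sum of all squared edge differences is bounded by a fixed multiple of the background action. Hence the eigenvalues of $\Delta^{-1}\delta\Delta$ are $O(N^{-2})$, and there are fewer than $N^2$ of them. All diagrams with two or more vertices thus add up to $O(N^{-2})$:

$$\delta\Gamma=\sum_e r_e\,\delta c_e+O(N^{-2})=\sum_t{\rm tr}\,P_t(e^{S_t}-1)+O(N^{-2}) . \tag{4.6}$$

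On the equilateral lattice $2p\to\frac12$, so each triangle contributes $s_t^2/4$ to leading order. Let $x_e$ be the deviation of $\log l_e$ from its mean over the triangle. To leading order Eq. (4.4) gives $\sum x_e^2=3s_t^2/8$.

On the other hand Eq. (4.3) gives $x_e=-(\varphi_i-\bar\varphi)/4$, where $i$ is the vertex opposite to $e$ and $\bar\varphi$ is the mean over the triangle. Therefore $\sum x_e^2=a_0^2(\partial\varphi)^2/32$ and $s_t^2=a_0^2(\partial\varphi)^2/12$. Each triangle has area $\sqrt3a_0^2/4$, and one finds

$$I_{eff}-I^0_{eff}=+\frac{D}{24\sqrt3}\int d^2x\,(\partial\varphi)^2+O(1/N) . \tag{4.7}$$

A relative change of $O(N^{-2})$ in the lengths preserves the estimate on $\delta c_e$, and changes $s_t^2$ only by $O(N^{-3})$. Eq. (4.7) is therefore also valid if the $l_e$ are geodesic lengths in the metric $e^\varphi\delta_{\mu\nu}$.

Consider next the square background of [4], with sides $l_1,l_2$ and diagonal $l_3$ along $(1,1)$. As $N\to\infty$ the resistances tend to the standard values $r_1=r_2=\frac12$ and $r_3=\rho\equiv2/\pi$. Let $x_1$ and $x_2$ now denote the changes in $\log(l_1/l_3)$ and $\log(l_2/l_3)$. A triangle contributes to $\sum_e r_ec_e$ the amount

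$$\begin{aligned}\frac{\rho\,(l_1^2+l_2^2)+(1-\rho)\,l_3^2}{8A_t}={}&\tfrac12-\tfrac12(1-\rho)(x_1+x_2)\\&+\tfrac14\big[\rho\,(x_1-x_2)^2+(2-\rho)(x_1+x_2)^2\big]+O(x^3) .\end{aligned} \tag{4.8}$$

As a check, when re-expanded in the relative length fluctuations this reproduces the six tadpole integrals in Eq. (3.82) of [4] at zero momentum, up to a common normalization factor of two.

For the metric (4.3) the $x$'s are finite differences of $\varphi$, so the linear term sums to zero exactly at every $N$. To leading order $(x_1,x_2)=\pm\frac{a_0}4(-\partial_2\varphi,\partial_1\varphi)$, the two signs corresponding to the two orientations of the triangle. This gives

$$\delta I_{eff}=+\frac D{32}\int d^2x\,\Big[(\partial\varphi)^2-2\Big(1-\frac2\pi\Big)\partial_1\varphi\,\partial_2\varphi\Big]+o(1) . \tag{4.9}$$

The result is again positive. It is not rotation invariant, and it depends on the direction chosen for the diagonals.

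These results are compatible with the continuum theory. The trace of the continuum vertex vanishes in two dimensions, so the coefficient in Eq. (1.1) is supplied by the regulator. It takes that value when the regulator is covariant. The lattice determinant sees only shapes, and so resembles the Weyl invariant regularizations of [17], which break general covariance instead. The central charge survives in the long-distance correlation of two shear deformations [8]. What fails is the replacement of the lattice integrands by their low momentum forms.

The choice of scalar measure matters for the same reason. Including a factor $A_h^{1/2}$ per vertex and component adds $-\frac D2\sum_h\log A_h$ to the action. On the equilateral lattice $\log A_t={\rm const}+\bar\varphi-s_t^2/4+\dots$, and the variance of $\bar\varphi$ around a vertex is $a_0^2(\partial\varphi)^2/6$. Hence

$$\sum_h\log A_h={\rm const}+\sum_h\varphi_h+\frac1{8\sqrt3}\int d^2x\,(\partial\varphi)^2+O(1/N) .$$

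The coefficient in Eq. (4.7) then becomes $-D/(48\sqrt3)$. Its sign is reversed, but it still differs from that of Eq. (1.1).

## 4.2 The Limit of Many Scalar Fields

We return to the measure of Section 2, and integrate also over the edge lengths with the weight

$$\prod_e dl_e^2\;\exp\Big[-I_g-\frac D2(\Gamma-\Gamma_0)\Big] . \tag{4.10}$$

The only restriction is that of the triangle inequalities. In what follows $C$ denotes positive constants depending only on $\lambda$ and $a$. Take $D\ge720$, so that $\beta\equiv D/144\ge5$. We shall bound separately the numerator and the denominator of $\langle e^{\beta W}\rangle$.

Put $y_e=\log l_e^2$. Each edge lies in two triangles, so the Jacobian is $\prod_t l_1l_2l_3$. Dropping the curvature term and using Eq. (4.2), the numerator is at most

$$\int\prod_e dy_e\;e^{-\beta W}\prod_t\big(l_1l_2l_3\,e^{-\lambda A_t}\big) .$$

By Eq. (4.4) each factor in the last product is at most $CA_t^{3/2}e^{-\lambda A_t}e^{3s_t/2}\le Ce^{3s_t/2}$. Single out one triangle, and one of its edges with variable $y_0$. For this triangle we use instead $A_t^{3/2}e^{-\lambda A_t}\le Ce^{-|\log A_t|}$, which gives the bound $Ce^{5s_t/2-|y_0|}$. Since $s\le w(s)+1$ and $\beta\ge5$, the whole integrand is at most $C^{N_0}e^{-|y_0|-\beta W/2}$.

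Now form the graph whose nodes are the lattice edges, two being linked when they share a triangle, and choose a spanning tree of it. Take as integration variables $y_0$ and the $N_1-1$ differences $z$ of $y$ along the links of the tree. This change of variables has unit Jacobian.

Each triangle carries at most two links of the tree, and on them $|z|\le2s_t$. Hence $W\ge\frac12\sum w(|z|/2)$. The integrals factorize, and each $z$ integral is at most $CD^{-1/2}$. The numerator is thus at most $C^{N_0}D^{-(N_1-1)/2}$. This also shows that the partition function is finite.

In the denominator keep only the region where $0\le y_0\le1$ and $|y_e-y_0|\le D^{-1/2}$ for all $e$. There the triangle inequalities hold, the areas are bounded above and below, and $s_t\le CD^{-1/2}$. By the upper bound in Eq. (4.2) the total action is at most $CN_0$. The denominator is therefore at least $C^{-N_0}D^{-(N_1-1)/2}$.

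The powers of $D$ cancel, and

$$\big\langle e^{DW/144}\big\rangle\le e^{CN_0} . \tag{4.11}$$

All triangles are equivalent under the lattice symmetries, so Jensen's inequality gives $\langle w(s_t)\rangle\le C/D$. The angles of $t$ differ from $\pi/3$ by at most $C\min(s_t,1)$, whence $\delta_h^2\le C\sum_{t\ni h}w(s_t)$. We arrive at

$$\langle w(s_t)\rangle\le\frac CD,\qquad\langle\delta_h^2\rangle\le\frac CD , \tag{4.12}$$

uniformly in the size of the lattice. On the basis of Eq. (1.1) an instability at large $D$ was anticipated in [4]. In the model (4.10) the triangles instead become equilateral and the deficit angles vanish in mean square, even without a curvature-squared term.

# 5 Conclusions

We have shown that the action induced by scalar fields on a Regge surface has no stationary point other than an absolute minimum. At that minimum the squared edge lengths are proportional to the resistances of the lattice itself. Its existence is decided by counting the neighbors of independent sets of vertices. The minima suggested by the numerical results of [9] are thus instances of a general theorem, which reverses the continuum extremal property of [3].

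On the regular lattice the full non-local determinant is comparable to a positive local action, with constants independent of the volume. For the action and measure of [4] the conformal mode acquires a positive kinetic term, given by Eqs. (4.7) and (4.9). Recovering Eq. (1.1) requires a non-covariant counterterm, whose gradient part in the conformal sector is the difference between these expressions and the continuum one.

The constants in Eq. (4.1) are not optimal, and Eq. (4.12) gives no information at moderate $D$. Baricentric weights in the scalar action, and area factors in the scalar measure, are not covered by the bounds. Nor have we addressed the contribution of the gravitational measure to the Liouville coefficient. Eqs. (3.1) and (3.2) hold in any dimension, but the counting argument of Section 3.3 is specific to surfaces, and its analog in four dimensions remains to be found.
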